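\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaprime}{Theorem A'}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A direct proof that rank 2 Hitchin components are pseudo-K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Emam and Sagman showed that, on a Hitchin component of rank $2$, Goldman's symplectic form and Labourie's complex structure define a pseudo-K\"ahler metric, and they found its signature. We give a short proof of this theorem and of its higher rank version. We differentiate the ordinary flat connection of a minimal surface in an anti-holomorphic direction. Compatibility is then a pointwise consequence of conformality, and the same derivative gives the signature.
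\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $\mathrm g\geq 2$ and $\T(S)$ is its Teichm\"uller space. To a split real Lie group $G$ of adjoint type, Hitchin \cite{Hi92} attached a component $\Hit(S,G)$ of the character variety that contains a copy of $\T(S)$. It carries Goldman's symplectic form $\omega_G$ \cite{Go}.

In rank $2$ it also carries a complex structure, whose origin is quite different. Write $d_G$ for the Coxeter number of $G$, with $d_G=2$ for $\PSL(2,\R)^2$, and let $\M(S,G)\to\T(S)$ be the holomorphic vector bundle of holomorphic differentials of degree $d_G$. Its points describe equivariant minimal surfaces in the symmetric space of $G$, and taking holonomy gives a map
$$\mathcal L_G:\M(S,G)\to\Hit(S,G).$$
For $G$ of rank $2$ this map is a diffeomorphism. This is Labourie's theorem for simple groups \cite{La17}, with the case of $\PSL(3,\R)$ in \cite{Lo,La07}. For $\PSL(2,\R)^2$ it goes back to Schoen \cite{Sc} (see also \cite{KS,MST}). The complex structure transported by $\mathcal L_G$ is called \textbf{Labourie's complex structure}.

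\subsection{The pseudo-K\"ahler structure in rank $2$}
A $2$-form $\omega$ is \textbf{compatible} with a complex structure $\J$ when $\omega(\J\cdot,\J\cdot)=\omega$, or equivalently when it has type $(1,1)$. If $\omega$ is also symplectic, the pair is \textbf{pseudo-K\"ahler}, and its \textbf{signature} is that of the symmetric form $\omega(\cdot,\J\cdot)$. Our purpose is to give a simple proof of the following result.

\begin{thma}[El Emam--Sagman \cite{ES}]
For every split real Lie group $G$ of adjoint type and rank $2$, Goldman's form and Labourie's complex structure make $\Hit(S,G)$ a pseudo-K\"ahler manifold. Its signature is $(6\mathrm g-6,\,2(2d_G-1)(\mathrm g-1))$.
\end{thma}

The case $G=\PSL(2,\R)^2$ is due to Mazzoli--Seppi--Tamburelli \cite{MST}. For $\PSL(3,\R)$, Rungi--Tamburelli \cite{RT} constructed a closed compatible form, which Tamburelli \cite{Ta} later identified with $\omega_G$ by an argument that uses Theorem A.

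The proof in \cite{ES} extends $\mathcal L_G$ holomorphically to a neighbourhood of the diagonal in $\M(S,G)\times\M(\overline S,G)$. This requires complex harmonic maps, a complex affine Toda system, and an analysis of the action of pairs of diffeomorphisms on its solutions. A second proof, by Collier--Toulisse--Wentworth \cite[Theorems F and H]{CTW}, rests on a gauge theoretic construction of the joint moduli space of Higgs bundles over $\T(S)$. It shows that the Goldman form has type $(1,1)$ where the Hopf differential vanishes. This can also be read from Hitchin's construction of the joint moduli space by means of a symplectic connection and hyperk\"ahler geometry \cite{Hi26}. The proof below needs neither a complexification nor a joint moduli space.

\subsection{Higher rank}
For simple $G$ of any rank at least $2$, the map $\mathcal L_G$ is still defined. Put $\omega=\mathcal L_G^*\omega_G$, and let $\J$ be the complex structure of $\M(S,G)$. We obtain Theorem A from the next statement, which is also due to El Emam and Sagman.

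\begin{thmaprime}
Let $G$ be a split real simple Lie group of adjoint type and rank at least $2$, or $\PSL(2,\R)^2$. Then $\omega$ is compatible with $\J$ on all of $\M(S,G)$, and is non-degenerate along the zero section. On the component $\M_0(S,G)$ of the non-degenerate locus that contains the zero section, $(\omega,\J)$ is pseudo-K\"ahler of signature $(6\mathrm g-6,\,2(2d_G-1)(\mathrm g-1))$.
\end{thmaprime}

It is shown in \cite{CTW} that $\M_0(S,G)=\M(S,G)$ in every rank. We do not need this. Nor do we address the Bers-type theorems of \cite{ES} or its results on complex harmonic maps.

\subsection{Outline of the proof}
In Section 2 we write the flat connection of a point of $\M(S,G)$ as
$$D=A+\phi+\tau\phi,$$
in a frame where the Higgs field $\phi$ and the holomorphic structure depend holomorphically on the point. In Section 3 we differentiate $D$ in an anti-holomorphic direction. The term $\phi$ drops out, the derivative of $A$ has type $(1,0)$, and the derivative of $\tau\phi$ is tangent to the null cone of the Killing form. Two such derivatives therefore pair to zero at every point of $S$, which is compatibility. Pairing one with its conjugate gives a formula for the metric, from which we read the signature.

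The closest precedent is \cite[Proposition 7.1]{ES}, where the factors of $\M(S,G)\times\M(\overline S,G)$ are shown to be Lagrangian by a pointwise argument with types and root spaces. Proposition \ref{prop:compatible} below is an infinitesimal counterpart, and the type argument for $A$ comes from there. The simplification is that an anti-holomorphic derivative already makes sense on $\M(S,G)$, so that no extension has to be constructed. We also replace the root spaces by conformality, whose role is known from \cite{CTW}. No result of \cite{ES}, \cite{CTW} or \cite{Hi26} is used.

\section{Preliminaries}

From now on $G$ is as in Theorem A', and $d=d_G$.

\subsection{Lie algebras}
Let $K<G$ be a maximal compact subgroup, $\g=\kk\oplus\p$ the Cartan decomposition, and $\nu$ the Killing form of $\g^\C$. We write $Y\mapsto\overline Y$ for conjugation with respect to $\g$. The subspaces $\kk^\C$ and $\p^\C$ are $\nu$-orthogonal, and $\nu(Y,\overline Y)$ is negative definite on $\kk^\C$ and positive definite on $\p^\C$.

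For simple $G$, as in \cite[\S\S 4--6]{Hi92}, choose a principal triple $x\in\kk^\C$, $e,\widetilde e\in\p^\C$ and a highest root vector $\widehat e\in\p^\C$, with
$$[x,e]=e,\qquad [x,\widetilde e]=-\widetilde e,\qquad [e,\widetilde e]=x,\qquad \overline{e}=\widetilde e,\qquad [x,\widehat e]=(d-1)\widehat e.$$
For $\PSL(2,\R)^2$, take the diagonal triple and let $\widehat e$ be $e$ with the sign of its second component changed. In both cases there is an invariant polynomial $p$ on $\g^\C$ such that, for all $Q\in\C$,
\begin{equation}\label{eq:algebra}
\nu(\widetilde e+Q\widehat e,\ \widetilde e+Q\widehat e)=0,\qquad p(\widetilde e+Q\widehat e)=Q.
\end{equation}
For simple $G$, the first identity holds because $d\geq3$ and eigenvectors of $\ad\,x$ are orthogonal unless their eigenvalues sum to zero. The second is part of Kostant's slice theorem (see \cite[\S 5]{Hi92}). For $\PSL(2,\R)^2$ both are immediate, with $p$ a multiple of the Killing form of the first factor.

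\subsection{Holomorphic charts on $\M(S,G)$}\label{sec:charts}
Fix a point $[c,q]\in\M(S,G)$, and let $z$ denote a local holomorphic coordinate on $(S,c)$. A Beltrami differential $\mu$ is \textbf{harmonic} if its conjugate, multiplied by the hyperbolic metric, is a holomorphic quadratic differential. Small harmonic Beltrami differentials form a holomorphic chart on $\T(S)$ centred at $[c]$ \cite{Ah}. The canonical bundle of the complex structure given by $\mu$ is spanned by
$$\theta=\dd z+\mu\,\dd\overline z.$$
By Bers \cite{Be}, the bundle $\M(S,G)$ has local holomorphic frames made of differentials $F(\mu,w)\,\dd w^d$. Here $F$ is holomorphic, and $w=w^\mu(z)$ is a solution of the Beltrami equation, smooth in $(\mu,z)$ and holomorphic in $\mu$. Note that $\dd w=w_z\theta$.

Hence $[c,q]$ is the centre $t=0$ of a holomorphic chart $B\subset\M(S,G)$ in which the point $t$ is represented by a Beltrami differential $\mu$ and a differential $Q\,\theta^d$, where
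\begin{equation}\label{eq:holomorphic}
\mu(t,z)\text{ and }Q(t,z)\text{ are smooth, and holomorphic in }t.
\end{equation}
For $v\in T^{1,0}_0B$, the derivative $\mu_v:=\partial_v\mu$ is the harmonic Beltrami differential representing the projection of $v$ to $\T(S)$. If $\mu_v=0$, then $v$ is the element $(\partial_vQ)\,\dd z^d$ of the fibre.

\subsection{Higgs bundles and flat connections}\label{sec:Higgs}
The element $x$ generates a homomorphism $\C^*\to K^\C$, which turns the canonical bundle into a holomorphic principal $K^\C$-bundle $P$. We always work in the local trivializations of $P$ given by $\theta$. Replacing $z$ by $z'$ multiplies $\theta$ by $\dd z'/\dd z$, which does not depend on $t$. So $P$ is one fixed smooth bundle for all $t\in B$. Hitchin's Higgs field is
$$\phi=(\widetilde e+Q\widehat e)\,\theta.$$

A reduction $P_K\subset P$ to $K$ determines a Chern connection $A$ on $P$. It also determines a conjugation $\tau$ of the bundle $P\times_{K^\C}\g^\C$, whose fixed locus is $P_K\times_K\g$. Locally, $\tau Y=\Ad_h\overline Y$ for a $K^\C$-valued function $h$.

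\begin{thm}[Hitchin \cite{Hi87,Hi92}, Simpson \cite{Si}]\label{thm:Hitchin}
The Higgs bundle $(P,\phi)$ has no non-zero infinitesimal automorphisms, and there is a unique reduction $P_K$ for which the $G$-connection
$$D=A+\phi+\tau\phi$$
is flat. Its holonomy lies in $\Hit(S,G)$. If $Q=0$, the reduction is induced by a Hermitian metric on the canonical bundle.
\end{thm}

By definition, $\mathcal L_G(t)$ is the holonomy of $D$. The reduction depends smoothly on $t$, by the usual argument. Namely, write nearby reductions as $\exp(s)\cdot P_K$ with $s$ a section of $i\,\ad P_K$. Up to a constant and the Hodge star, the linearization in $s$ of the flatness equation is $(D'')^*D''$, where $D''=\overline\partial+\ad\,\phi$. This operator is elliptic and self-adjoint, and its kernel consists of infinitesimal automorphisms, so it is invertible. The implicit function theorem gives a smooth family of solutions, and by uniqueness these are the reductions of Theorem \ref{thm:Hitchin}.

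We record two identities, valid for all $t\in B$. A connection form $\alpha$ on the canonical bundle, in the frame $\theta$, induces the holomorphic structure exactly when $\alpha\wedge\theta=\dd\theta$. The connection form of $A$ differs from $\alpha x$ by a form of type $(1,0)$, so
\begin{equation}\label{eq:Chern}
A\wedge\theta=x\,\dd\theta.
\end{equation}
Next, write $\tau\phi=\psi\,\overline\theta$, so that $\psi=\Ad_h\big(\overline{\widetilde e+Q\widehat e}\big)$ takes values in $\p^\C$. If $\overline p$ is the invariant polynomial $Y\mapsto\overline{p(\overline Y)}$, then \eqref{eq:algebra} gives
\begin{equation}\label{eq:null}
\nu(\psi,\psi)=0,\qquad \overline p(\psi)=\overline Q.
\end{equation}

\section{The Goldman form}

\subsection{Anti-holomorphic variations}
A tangent vector to $\Hit(S,G)$ at a flat $G$-connection $D$ is the class of a $D$-closed $1$-form with values in the adjoint bundle. Goldman's form is
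$$\omega_G([\eta_1],[\eta_2])=\int_S\nu(\eta_1\wedge\eta_2).$$
It is closed and non-degenerate \cite{Go}. We extend it and its pullback $\omega$ complex bilinearly.

We work in the chart of Section \ref{sec:charts}, and take all derivatives in $t$ at $t=0$. For $v\in T_0^{1,0}B$, set
$$\xi_v=\partial_{\overline v}D.$$
This is a $D$-closed $1$-form on $S$ with values in $P\times_{K^\C}\g^\C$.

Choose a smooth family of gauge transformations of $P$, equal to the identity at $t=0$, that carries the reduction at $t$ to the reduction at $0$. It turns our family into a family of flat connections on a fixed $G$-bundle, and it changes derivatives at $t=0$ only by $D$-exact forms. Therefore $\dd\mathcal L_G(\overline v)=[\xi_v]$ and $\dd\mathcal L_G(v)=[\tau\xi_v]$. For $v,w\in T_0^{1,0}B$ we obtain
\begin{equation}\label{eq:omega}
\omega(\overline v,\overline w)=\int_S\nu(\xi_v\wedge\xi_w),\qquad \omega(\overline v,v)=\int_S\nu(\xi_v\wedge\tau\xi_v).
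\end{equation}

\begin{lem}\label{lem:variation}
We have $\xi_v=a_v+b_v$, where $a_v$ is $\kk^\C$-valued and of type $(1,0)$, and $b_v$ is the $\p^\C$-valued form
$$b_v=\overline{\mu_v}\,\psi\,\dd z+(\partial_{\overline v}\psi)\,\dd\overline z.$$
\end{lem}

\begin{proof}
By \eqref{eq:holomorphic}, $\partial_{\overline v}\theta=0$ and $\partial_{\overline v}\phi=0$. So $\xi_v$ is the sum of $a_v=\partial_{\overline v}A$ and $b_v=\partial_{\overline v}(\psi\overline\theta)$. Differentiating \eqref{eq:Chern} gives $a_v\wedge\dd z=0$. The formula for $b_v$ follows from $\partial_{\overline v}\overline\theta=\overline{\mu_v}\,\dd z$.
\end{proof}

\subsection{Compatibility}

\begin{prop}\label{prop:compatible}
The form $\omega$ has type $(1,1)$ on $\M(S,G)$.
\end{prop}

\begin{proof}
Let $v,w\in T_0^{1,0}B$. Since $\kk^\C$ is orthogonal to $\p^\C$, and $a_v,a_w$ both have type $(1,0)$,
$$\nu(\xi_v\wedge\xi_w)=\nu(b_v\wedge b_w)=\Big(\overline{\mu_v}\,\nu(\psi,\partial_{\overline w}\psi)-\overline{\mu_w}\,\nu(\psi,\partial_{\overline v}\psi)\Big)\,\dd z\wedge\dd\overline z.$$
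This vanishes, because $\nu(\psi,\psi)=0$ for all $t$ by \eqref{eq:null}. By \eqref{eq:omega}, $\omega$ has no $(0,2)$ part at the centre of the chart, which was an arbitrary point. Being real, it has no $(2,0)$ part either.
\end{proof}

\subsection{The signature}
If $\eta$ is a form $Y\,\dd z$ or $Y\,\dd\overline z$ with values in $\kk^\C$ or in $\p^\C$, its $L^2$-norm is given by $\|\eta\|^2=\int_S|\nu(Y,\tau Y)|\,i\,\dd z\wedge\dd\overline z$. For the real vector $X=v+\overline v$ we have $\omega(X,\J X)=2i\,\omega(\overline v,v)$. Insert Lemma \ref{lem:variation} into \eqref{eq:omega}, and recall that $\nu(Y,\tau Y)$ is negative on $\kk^\C$ and positive on $\p^\C$. The result is
\begin{equation}\label{eq:metric}
\tfrac12\,\omega(X,\J X)=\|b_v^{1,0}\|^2-\|b_v^{0,1}\|^2-\|a_v\|^2.
\end{equation}

The next two lemmas determine the sign of \eqref{eq:metric} on the fibres and on the zero section. They recover, respectively, Hitchin's K\"ahler metric for a fixed Riemann surface \cite{Hi87} and Goldman's theorem on the Weil--Petersson form \cite{Go}. We include proofs so that the two signs are obtained with the same conventions.

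\begin{lem}\label{lem:fibre}
The form $\omega(\cdot,\J\cdot)$ is negative definite on each fibre of $\M(S,G)\to\T(S)$.
\end{lem}

\begin{proof}
If $v$ is tangent to the fibre, then $\mu_v=0$ and so $b_v^{1,0}=0$. Thus \eqref{eq:metric} is non-positive, and it can vanish only if $\partial_{\overline v}\psi=0$. In that case, differentiating $\overline p(\psi)=\overline Q$ gives $\partial_vQ=0$, that is, $v=0$.
\end{proof}

\begin{lem}\label{lem:Fuchsian}
The form $\omega(\cdot,\J\cdot)$ is positive definite on the zero section, where it is a multiple of the Weil--Petersson metric.
\end{lem}

\begin{proof}
The computation is that of Ahlfors' lemma on the first variation of the hyperbolic area form \cite{Ah}. Take $q=0$ and restrict the family to the zero section. By Theorem \ref{thm:Hitchin}, $A=\alpha x$ and $\psi=\lambda e$, with $\alpha$ a scalar $1$-form and $\lambda>0$. The $e$- and $x$-components of the flatness equation are
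\begin{equation}\label{eq:flat}
\dd(\lambda\overline\theta)+\alpha\wedge\lambda\overline\theta=0,\qquad \dd\alpha+\lambda\overline\theta\wedge\theta=0.
\end{equation}
At $t=0$, together with \eqref{eq:Chern}, they say that $\alpha=-(\log\lambda)_z\,\dd z$ and $(\log\lambda)_{z\overline z}=\lambda$. So $2\lambda|\dd z|^2$ is the hyperbolic metric, and $\lambda\overline{\mu_v}$ is holomorphic because $\mu_v$ is harmonic.

Write $\partial_{\overline v}\alpha=m\,\dd z$, using Lemma \ref{lem:variation}, and let $f=\partial_{\overline v}\log\lambda$, which is a globally defined function on $S$. Then
$$\partial_{\overline v}(\lambda\overline\theta)=\lambda\overline{\mu_v}\,\dd z+f\lambda\,\dd\overline z.$$
The first summand is closed and has zero wedge product with $\alpha$. Hence the derivatives of \eqref{eq:flat} are
$$f_z+m=0,\qquad m_{\overline z}+\lambda f=0.$$
It follows that $f_{z\overline z}=\lambda f$. Multiplying by $\overline f$ and integrating by parts gives $f=0$, and then $m=0$. So $a_v=0$ and $b_v^{0,1}=0$, and \eqref{eq:metric} becomes
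$$\omega(X,\J X)=2\,\nu(e,\overline e)\int_S|\mu_v|^2\,\lambda\,i\,\dd z\wedge\dd\overline z.$$
The integral is the squared Weil--Petersson norm of $\mu_v$, and $\nu(e,\overline e)>0$.
\end{proof}

\begin{proof}[Proof of Theorem A']
The form $\omega$ is closed because $\omega_G$ is, and it is compatible with $\J$ by Proposition \ref{prop:compatible}. At a point of the zero section, the symmetric form $\omega(\cdot,\J\cdot)$ is positive definite on a subspace of real dimension $6\mathrm g-6$, by Lemma \ref{lem:Fuchsian}. By Lemma \ref{lem:fibre} it is negative definite on the fibre, whose real dimension is $2(2d-1)(\mathrm g-1)$ by Riemann--Roch. These dimensions add up to that of $\M(S,G)$. So, whether or not the two subspaces are orthogonal, the form is non-degenerate with the stated signature. The signature is constant on the connected set $\M_0(S,G)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
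In rank $2$, $\mathcal L_G$ is the diffeomorphism that defines Labourie's complex structure. As $\omega_G$ is non-degenerate, $\M_0(S,G)=\M(S,G)$, and Theorem A' applies.
\end{proof}

\begin{remark}
Formula \eqref{eq:metric} also shows that $\T(S)$ is totally geodesic, as first proved in \cite{ES}. For a constant $\zeta$ with $|\zeta|=1$, replacing $\phi$ by $\zeta\phi$ leaves $A$ and $\tau$ unchanged and multiplies $b_v$ by $\overline\zeta$, so it preserves \eqref{eq:metric}. The constant gauge transformation $\zeta^x$ takes $\zeta\phi$ to $(\widetilde e+\zeta^dQ\widehat e)\,\theta$. Hence $q\mapsto-q$ is an isometry of $\M_0(S,G)$, and its fixed locus is the zero section.
\end{remark}

\end{document}
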